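# Deciding finite axiomatizability for finite-valued logics from congruence distributive varieties

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $\mathsf M$ be a finite set of finite algebras of finite type that generates a congruence distributive variety. By Baker's theorem the identities of $\mathsf M$ have a finite basis, but its quasi-identities may have none. We prove that it is decidable whether they have one, and that the number of variables needed is computable. It follows that there are algorithms deciding whether a finite-valued truth preserving logic of residuated lattices has a finite Hilbert style calculus, whether a tabular substructural, intermediate or modal logic has a finite basis of admissible rules, and whether a finite lattice has a finite basis of quasi-identities. The last gives an effective answer to a question of Gorbunov and Smirnov. We also refute Tumanov's conjectured answer to that question for modular lattices.

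## 1 Introduction and outline of the paper

A finite-valued logic is one defined by finitely many finite matrices, and a basic question about it is whether its consequence relation has a finite Hilbert style calculus. Bou, Esteva, Font, Gil, Godo, Torrens and Verdú [7] study two logics attached to a variety $\mathsf K$ of commutative integral residuated lattices: the logic $\vdash_{\mathsf K}$ that preserves truth, and the logic $\models^{\leqslant}_{\mathsf K}$ that preserves degrees of truth. They obtain an axiomatization of the second from one of the first. If $\mathsf K$ is generated by a finite algebra $\boldsymbol A$, then $\vdash_{\mathsf K}$ is finitely axiomatizable by Baker's theorem [1].

The logic of the matrix $\langle\boldsymbol A,\{1\}\rangle$ itself is harder to handle, because it corresponds to the quasivariety generated by $\boldsymbol A$, and Baker's theorem fails for quasivarieties. Belkin [4] found a finite lattice with no finite basis of quasi-identities, and there are finite Heyting and modal algebras with none [9, 24]. Gorbunov and Smirnov [12] asked which finite lattices have such a basis. Ježek, Maróti and McKenzie [17] asked whether having one is a decidable property of finite algebras.

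We give a decision procedure under exactly the hypothesis of Baker's theorem.

**Main Theorem.** *There is an algorithm that, given a finite set $\mathsf M$ of finite algebras of finite type generating a congruence distributive variety, decides whether the quasi-identities of $\mathsf M$ have a finite basis.*

This covers every finite algebra with a lattice reduct. The full statement is Theorem 5.2. It says that a finite basis fails to exist precisely when there is a finite algebra of a certain kind, which we call an obstruction, and that obstructions need only be sought up to a computable size.

The idea is the following. A linearly ordered finite algebra $\boldsymbol B$ has a subalgebra $\boldsymbol B^\circ$ of bounded size, formed by the elements that take the same value in any two quotients that look alike. Suppose that $\boldsymbol B$ lies outside the quasivariety, but that a fibre product with $\boldsymbol B^\circ$ repairs the failure. We glue many copies of $\boldsymbol B$ along their quotients. A Ramsey argument makes every subalgebra with few generators map into $\boldsymbol B^\circ$, so it lies in the quasivariety. The gluing is locally like a tree, and this keeps the whole algebra outside.

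Earlier general results give sufficient conditions for a finite basis. The main ones are Pigozzi's theorem on relatively congruence distributive quasivarieties [23] and its extension by Maróti and McKenzie [21]. Their hypotheses concern relative congruences, and necessarily fail in the examples above. Complete classifications are known for graphs [8] and hypergraphs [15], and the related problem of first-order definability of constraint satisfaction problems is decidable [20]. For lattices, Tumanov [25] conjectured that a finite basis exists only when the generated quasivariety is a variety. Dziobiak [10] disproved this in general, but to our knowledge the modular case has remained open. We give a modular counterexample.

Several ingredients come from elsewhere. Sparse structures of large chromatic number are used against finite bases in [8, 15], and decidability through Ramsey-canonical behaviour goes back to [6]. Lemma A.2 adapts the partite construction of Nešetřil and Rödl [22], in the iterated form of Hubička and Nešetřil [16]. We also use the theorems of Graham and Rothschild [13], Hales and Jewett [14], and Barto and Bulín [2], each stated where it is needed.

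Section 2 contains preliminaries. Section 3 defines obstructions and shows that one exists when there is no finite basis, and Section 4 proves the converse. Section 5 bounds their size, and Section 6 draws the consequences for logics and lattices. Appendix A proves the combinatorial lemmas of Section 4, and Appendix B constructs the modular lattice.

## 2 Definitions and basic properties

Throughout, $\mathsf M$ is a finite non-empty set of finite algebras of one finite type, each with at most $m$ elements, where $m\geqslant2$. The variety $\mathsf V$ generated by $\mathsf M$ is assumed to be congruence distributive, and $\mathsf Q=ISP(\mathsf M)$ is the generated quasivariety. A quantity is ***bounded*** if it has an upper bound computable from $\mathsf M$ alone.

By Jónsson's Lemma [19], the subdirectly irreducible members of $\mathsf V$ lie in $HS(\mathsf M)$. Let $\mathsf T$ consist of one copy of each of them and a trivial algebra. The ***index*** of a congruence is its number of classes. Meet-irreducible congruences are understood to be proper, and they have index at most $m$.

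In a finite member of $\mathsf V$, a congruence of index at most $c$ is the meet of at most $c$ meet-irreducible ones. Distributivity therefore gives:

**(J)** *If a congruence of index at most $c$ contains the intersection of a non-empty family of congruences, then it contains the intersection of at most $c$ of them. If it is meet-irreducible, it contains one of them.*

For $k\geqslant 1$, let $\mathsf Q_k$ be the class of members of $\mathsf V$ all of whose $k$-generated subalgebras lie in $\mathsf Q$.

**Lemma 2.1.** *Each $\mathsf Q_k$ is a quasivariety, and $\mathsf Q$ is finitely based if and only if $\mathsf Q=\mathsf Q_k$ for some $k$. If $\mathsf Q\neq\mathsf Q_k$, then $\mathsf Q_k\smallsetminus\mathsf Q$ has a finite member.*

*Proof.* The class $\mathsf Q_k$ is defined within $\mathsf V$ by the quasi-identities in $k$ variables valid in $\mathsf M$. By local finiteness there are finitely many of these up to equivalence in $\mathsf V$, and $\mathsf V$ is finitely based by [1]. This gives the first sentence. The second also follows from local finiteness. ∎

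A meet-irreducible congruence of $\boldsymbol B$ is ***covered*** if it contains the kernel of a homomorphism from $\boldsymbol B$ into a member of $\mathsf M$. The next lemma is immediate from (J) and the definition.

**Lemma 2.2.** *A finite $\boldsymbol B\in\mathsf V$ lies in $\mathsf Q$ if and only if all its meet-irreducible congruences are covered. If $\gamma$ is contained in an uncovered one, then $\boldsymbol B/\gamma\notin\mathsf Q$.* ∎

Let $\boldsymbol S\in\mathsf V$ have at most $m$ elements. An ***algebra over*** $\boldsymbol S$ is a finite member of $\mathsf V$ with a specified homomorphism to $\boldsymbol S$. Homomorphisms and quotients over $\boldsymbol S$ are those that commute with the specified maps. The fibre product $\boldsymbol B\times_S\boldsymbol C$ consists of the pairs whose two entries have the same image in $\boldsymbol S$.

**Definition 2.3.** *Let $\boldsymbol B,\boldsymbol C$ be algebras over $\boldsymbol S$. Then $\boldsymbol C$ **completes** $\boldsymbol B$ if any two elements of $\boldsymbol B\times_S\boldsymbol C$ with different first coordinates are separated by a homomorphism into a member of $\mathsf M$.*

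**Lemma 2.4.** *There is a bounded number $c$ such that the following hold whenever $\boldsymbol C$ completes $\boldsymbol B$. In parts 3–5 both algebras are assumed to map onto $\boldsymbol S$.*

1. *If there is a homomorphism $\boldsymbol C'\to\boldsymbol C$ over $\boldsymbol S$, and the homomorphisms $\boldsymbol B'\to\boldsymbol B$ over $\boldsymbol S$ separate the elements of $\boldsymbol B'$, then $\boldsymbol C'$ completes $\boldsymbol B'$.*
2. *If there is a homomorphism $\boldsymbol B\to\boldsymbol C$ over $\boldsymbol S$, then $\boldsymbol B\in\mathsf Q$.*
3. *The preimage in $\boldsymbol B\times_S\boldsymbol C$ of each meet-irreducible congruence of $\boldsymbol B$ is covered.*
4. *Some quotient of $\boldsymbol C$ over $\boldsymbol S$ with at most $c$ elements completes $\boldsymbol B$.*
5. *Let $\gamma_1$ be a congruence of $\boldsymbol B$ of index at most $d$, contained in the kernel of $\boldsymbol B\to\boldsymbol S$. Then there is $\gamma\subseteq\gamma_1$ of index at most $m^d$ such that $\boldsymbol C$ completes $\boldsymbol B/\gamma$.*

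*Proof.* Part 1 follows by composing homomorphisms, and part 2 by embedding $\boldsymbol B$ in the fibre product as the graph of the given map. For the rest, let $\eta_1,\eta_2$ be the kernels of the two projections of $\boldsymbol B\times_S\boldsymbol C$. The projections are surjective, and every congruence $\kappa$ of the fibre product satisfies
$$\kappa=(\kappa\vee\eta_1)\cap(\kappa\vee\eta_2).\tag{1}$$

3\. The preimage is meet-irreducible and contains $\eta_1$, which contains the intersection of the kernels of all homomorphisms into members of $\mathsf M$. Apply (J).

4\. The quotients of $\boldsymbol C$ over $\boldsymbol S$ with at most $m^2$ elements fall into boundedly many isomorphism classes over $\boldsymbol S$. Choose one congruence for each class, and let $\delta$ be their intersection. Its index is at most a bounded number $c$, and $\boldsymbol C/\delta$ maps over $\boldsymbol S$ to every such quotient.

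Let $b\neq b'$ in $B$. By part 3, a single homomorphism $h$ into a member of $\mathsf M$ separates all pairs with first coordinate $b$ from all pairs with first coordinate $b'$. Take the congruence of $\boldsymbol C$ corresponding to $\ker h\vee\eta_2$, and intersect it with the kernel of $\boldsymbol C\to\boldsymbol S$. The result $\delta_h$ has index at most $m^2$. By (1), $h$ factors through $\boldsymbol B\times_S\boldsymbol C/\delta_h$. Composing with a map $\boldsymbol C/\delta\to\boldsymbol C/\delta_h$ over $\boldsymbol S$ gives the required separation in $\boldsymbol B\times_S\boldsymbol C/\delta$.

5\. Write $\gamma_1$ as a meet of at most $d$ meet-irreducible congruences. Choose a homomorphism for each by part 3, and let $\kappa$ be the intersection of their kernels. Let $\gamma$ be the congruence of $\boldsymbol B$ corresponding to $\kappa\vee\eta_1$. Then $\gamma\subseteq\gamma_1$, and its index is at most $m^d$. By (1), the chosen homomorphisms factor through $\boldsymbol B/\gamma\times_S\boldsymbol C$. They separate first coordinates there, because $\kappa\subseteq\kappa\vee\eta_1$. ∎

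## 3 Types and obstructions

Write $[p]=\{1,\dots,p\}$. A surjection $x$ between finite linearly ordered sets is ***rigid*** if $t\mapsto\min x^{-1}(t)$ is increasing. If $x$ is rigid, then a composite $ux$ is rigid exactly when $u$ is.

A ***rooted algebra*** is a finite $\boldsymbol B\in\mathsf V$ with a congruence $\sigma$ of index at most $m$ and a linear order on $B$. The order need not be related to the operations. A ***point*** is a rigid surjection $x:B\to[p]$ whose kernel is a congruence contained in $\sigma$. Thus the points correspond bijectively to these congruences.

Let $X$ be the set of points, and let $\boldsymbol B_x$ be the algebra on $[p]$ that makes $x$ a homomorphism. Let $x_0$ be the point with kernel $\sigma$, and put $\boldsymbol S=\boldsymbol B_{x_0}$. For each point $x$ there is a unique map $u_x$ with $x_0=u_xx$. The maps $x_0$ and $u_x$ make $\boldsymbol B$ and $\boldsymbol B_x$ algebras over $\boldsymbol S$.

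**Definition 3.1.** *The **type** of a point $x$ consists of $\boldsymbol B_x$, the map $u_x$ and, for all $\boldsymbol T_1,\dots,\boldsymbol T_m\in\mathsf T$, the set of relations*
$$\{(x(b),g_1(b),\dots,g_m(b)):b\in B\}$$
*given by homomorphisms $g_r:\boldsymbol B\to\boldsymbol T_r$. We write $x\sim y$ when $x$ and $y$ have the same type.*

A point $x$ is ***small*** if $|B_x|\leqslant m^2$. The number of possible types of small points, over all rooted algebras, is at most some computable $\tau$. Put
$$k_0=m^{2\tau}.$$

A ***reduction*** of $x$ is a map $u$ on $B_x$ such that $ux\in X$. For $Y\subseteq X$ define
$$B[Y]=\{b\in B: x(b)=y(b)\text{ for all }x,y\in Y\text{ with }x\sim y\},\qquad B^\circ=B[X].$$

**Lemma 3.2.**

1. *If $x\sim y$, then $x$ and $y$ have the same reductions, and $ux\sim uy$ for each reduction $u$.*
2. *Each $B[Y]$ is a subuniverse that maps onto $\boldsymbol S$.*
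3. *Let $\gamma\subseteq\sigma$ be a congruence, and let $Y$ be the set of small points whose kernels contain $\gamma$. Then $B[Y]$ meets at most $k_0$ classes of $\gamma$. In particular $|B^\circ|\leqslant k_0$.*

*Proof.* 1. The reductions of $x$ are the rigid surjections on $B_x$ whose kernels are congruences contained in $\ker u_x$. The type of $ux$ is determined by $u$ and the type of $x$.

2\. The set $B[Y]$ is an intersection of equalizers of homomorphisms. If $b=\min x_0^{-1}(s)$, then rigidity gives $x(b)=\min u_x^{-1}(s)$. This depends only on the type of $x$, so $b\in B[Y]$.

3\. The points with kernels $\theta\cap\sigma$, for meet-irreducible $\theta\supseteq\gamma$, belong to $Y$ and separate the classes of $\gamma$. So the class of an element of $B[Y]$ is determined by one value in $[m^2]$ for each of at most $\tau$ types. ∎

**Definition 3.3.** *An **obstruction** is a rooted algebra $\boldsymbol B\notin\mathsf Q$ such that $\boldsymbol B^\circ$ completes $\boldsymbol B$.*

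**Proposition 3.4.** *If $\mathsf Q\neq\mathsf Q_{k_0}$, then there is an obstruction.*

*Proof.* Choose a finite $\boldsymbol B\in\mathsf Q_{k_0}\smallsetminus\mathsf Q$ with as few uncovered meet-irreducible congruences as possible. Let $\sigma$ be one of them, and order $B$ arbitrarily. By Lemma 3.2, $\boldsymbol B^\circ\in\mathsf Q$. The algebra $\boldsymbol D=\boldsymbol B\times_S\boldsymbol B^\circ$ lies in $\mathsf Q_{k_0}$ and projects onto both factors.

By (J), each meet-irreducible congruence of $\boldsymbol D$ is the preimage of one of $\boldsymbol B$ or one of $\boldsymbol B^\circ$. Those coming from $\boldsymbol B^\circ$ are covered, and so are those coming from covered congruences of $\boldsymbol B$. The preimage of $\sigma$ also comes from $\boldsymbol B^\circ$. Hence $\boldsymbol D$ has fewer uncovered meet-irreducible congruences than $\boldsymbol B$. By minimality $\boldsymbol D\in\mathsf Q$, so $\boldsymbol B^\circ$ completes $\boldsymbol B$. ∎

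## 4 Complexes and their solutions

Fix a rooted algebra $\boldsymbol B$. We now describe how to glue copies of it along points of equal type.

A ***complex*** is a finite non-empty set $I$ with an equivalence relation $\approx$ on $I\times X$ such that
$$(i,x)\approx(j,y)\implies x\sim y\ \text{ and }\ (i,ux)\approx(j,uy)\text{ for all reductions }u\text{ of }x.$$
The class of $(i,x)$ is a ***vertex***, written $i\cdot x$, and we put $u(i\cdot x)=i\cdot ux$. Non-empty subsets of $I$ are complexes under the restricted relation. A ***morphism*** of complexes is a map $f$ such that $i\cdot x=j\cdot y$ implies $f(i)\cdot x=f(j)\cdot y$. It therefore acts on vertices.

A ***solution*** of $I$ is a tuple $s\in B^I$ with $x(s_i)=y(s_j)$ whenever $i\cdot x=j\cdot y$. The solutions form a subalgebra $\mathrm{Sol}(I)$ of $\boldsymbol B^I$, and solutions pull back along morphisms.

Two kinds of complexes will be used.

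- A ***tree complex*** is a finite tree in which each edge $\{i,j\}$ carries a point $x$ at $i$ and a point $y\sim x$ at $j$. The relation $\approx$ is generated by the pairs $(i,ux)\approx(j,uy)$. The solutions are the tuples that satisfy $x(s_i)=y(s_j)$ on every edge.
- For $n\geqslant|B|$, the complex $W_n$ is the set of rigid surjections $w:[n]\to B$, where $(w,x)\approx(w',y)$ means that $x\sim y$ and $xw=yw'$.

Let $i\mapsto w_i$ be a morphism $I\to W_n$, and let $\boldsymbol R$ be the free algebra of $\mathsf V$ on $[n]$. Each $w_i$ extends to a surjective homomorphism $w_i:\boldsymbol R\to\boldsymbol B$, and
$$i\cdot x=j\cdot y\implies xw_i=yw_j\text{ on }R.\tag{2}$$
So $(w_i(r))_{i\in I}$ is a solution for every $r\in R$. Hence every coordinate projection of $\mathrm{Sol}(I)$ is onto $\boldsymbol B$.

A complex is ***connected*** if all the vertices $i\cdot x_0$ coincide. In that case $\mathrm{Sol}(I)$ is an algebra over $\boldsymbol S$. It is ***$N$-sparse*** if every non-empty subset with at most $N$ elements has a morphism to a tree complex. It is ***$q$-Ramsey*** if for every colouring of its vertices with $q$ colours there is $i\in I$ such that $i\cdot x$ and $i\cdot y$ have the same colour whenever $x\sim y$.

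The next two lemmas are proved in Appendix A. It is essential that in the first one $n$ does not depend on $N$.

**Lemma 4.1.** *For every $q$ there is $n$ such that, for every $N$, some connected, $N$-sparse, $q$-Ramsey complex has a morphism to $W_n$.*

**Lemma 4.2.** *For every $n\geqslant|B|$ there is $N$ with the following property. Suppose that $I$ has a morphism to $W_n$, and that $I_0\subseteq I$ is non-empty and has at most $m+1$ elements. Then there is $I_1$ with $I_0\subseteq I_1\subseteq I$ and $|I_1|\leqslant N$ such that every solution of $I_1$ agrees on $I_0$ with a solution of $I$.*

Types were defined so that sparse gluing creates no new relations between one copy of $\boldsymbol B$ and $m$ subdirectly irreducible quotients.

**Lemma 4.3.** *Let $n,N$ be as in Lemma 4.2, and let $I$ be an $N$-sparse complex with a morphism to $W_n$. Let $o,i_1,\dots,i_m\in I$, and let $g_r:\boldsymbol B\to\boldsymbol T_r\in\mathsf T$ be homomorphisms for $1\leqslant r\leqslant m$. Then there are homomorphisms $g'_r:\boldsymbol B\to\boldsymbol T_r$ such that, for every $b\in B$, some solution $s$ of $I$ satisfies*
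$$s_o=b\quad\text{and}\quad g_r(s_{i_r})=g'_r(b)\ \text{ for all }r.$$

*Proof.* Apply Lemma 4.2 to $I_0=\{o,i_1,\dots,i_m\}$, and map $I_1$ to a tree complex. It then suffices to prove the conclusion for tree complexes. We do this by induction on their size. For one node take $g'_r=g_r$.

Otherwise choose a leaf $j\neq o$. Let $i$ be its neighbour, and let their edge carry $x$ at $i$ and $y$ at $j$. Let $r$ range over the indices with $i_r=j$. Since $x\sim y$, there are homomorphisms $g''_r:\boldsymbol B\to\boldsymbol T_r$ such that the maps $(x,(g''_r)_r)$ and $(y,(g_r)_r)$ have the same image. (The unused positions in Definition 3.1 are filled with the trivial algebra.) Thus for every value $s_i$ there is a value $s_j$ with $y(s_j)=x(s_i)$ and $g_r(s_j)=g''_r(s_i)$ for these $r$. Delete $j$, replace each pair $(j,g_r)$ by $(i,g''_r)$, and apply the induction hypothesis. ∎

Let $(x_j)_{j\in J}$ be a finite non-empty family of small points, with repetitions allowed. Let $\boldsymbol E$ be a subalgebra of the fibre product of the $\boldsymbol B_{x_j}$ over $\boldsymbol S$. Define
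$$E^+=\{(b_j)_{j\in J}\in B^J:(x_j(b_j))_{j\in J}\in E\}.$$
Then $\boldsymbol E^+$ is an algebra over $\boldsymbol S$. The surjection $\boldsymbol E^+\to\boldsymbol E$ and the projections $\boldsymbol E^+\to\boldsymbol B$ are homomorphisms over $\boldsymbol S$.

**Proposition 4.4.** *If $\boldsymbol B\notin\mathsf Q$ and $k\geqslant1$, then there are $(x_j)_{j\in J}$ and $\boldsymbol E$ as above, with $\boldsymbol E$ mapping onto $\boldsymbol S$, such that:*

1. *Every $k$-generated subalgebra of $\boldsymbol E$ has a homomorphism to $\boldsymbol B^\circ$ over $\boldsymbol S$.*
2. *$\boldsymbol E^+$ does not complete $\boldsymbol B$.*

*Proof.* Put $q=|B|^k$. Choose $n$ by Lemma 4.1, then $N$ by Lemma 4.2, and then a complex $I$ by Lemma 4.1. Let $J$ be the set of pairs $j=(i,x)$ with $i\in I$ and $x$ small, and put $x_j=x$. Let $\boldsymbol E$ be the image of $\mathrm{Sol}(I)$ under $s\mapsto(x(s_i))_{(i,x)\in J}$. Small points separate the elements of $B$, so $\boldsymbol E\cong\mathrm{Sol}(I)$ over $\boldsymbol S$. In particular $\boldsymbol E$ maps onto $\boldsymbol S$.

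1\. Given solutions $s^1,\dots,s^k$, colour the vertex $i\cdot x$ with $(x(s^1_i),\dots,x(s^k_i))$. The Ramsey property gives $i$ with $s^1_i,\dots,s^k_i\in B^\circ$. The $i$-th projection is the required homomorphism.

2\. Enlarge $I$ to a complex $I^+$ as follows. Add each $j=(i,x)\in J$ as a new element with parent $i$, putting $(j,ux)$ in the class of $(i,ux)$ for all reductions $u$ of $x$. Add one more element $o$, attached in the same way to some $i\in I$ along $x_0$. All other new pairs form singleton classes. Then
$$\mathrm{Sol}(I^+)\cong\boldsymbol B\times_S\boldsymbol E^+,$$
with $s_o$ as the first coordinate.

Sending each new element to its parent is a morphism $I^+\to I$, so $I^+$ has a morphism to $W_n$. Also $I^+$ is $N$-sparse. Indeed, given at most $N$ elements, map their image in $I$ to a tree, and attach the new elements among them as leaves.

Suppose that $\boldsymbol E^+$ completes $\boldsymbol B$, and let $\theta$ be an uncovered meet-irreducible congruence of $\boldsymbol B$. By Lemma 2.4.3 there is a homomorphism $h$ from $\mathrm{Sol}(I^+)$ onto a subalgebra $\boldsymbol C$ of a member of $\mathsf M$ such that $h(s)=h(s')$ implies $s_o\mathrel\theta s'_o$.

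Represent $\boldsymbol C$ as a subdirect product of $\boldsymbol T_1,\dots,\boldsymbol T_m\in\mathsf T$. By (J), the $r$-th component of $h$ has the form $s\mapsto g_r(s_{i_r})$ for some $i_r\in I^+$ and some homomorphism $g_r:\boldsymbol B\to\boldsymbol T_r$. Lemma 4.3 now gives a homomorphism $h'=(g'_1,\dots,g'_m)$ on $\boldsymbol B$ such that each $h'(b)$ equals $h(s)$ for some solution $s$ with $s_o=b$. Therefore $h'$ maps into $\boldsymbol C$, and $\ker h'\subseteq\theta$. So $\theta$ is covered, a contradiction. ∎

**Corollary 4.5.** *If there is an obstruction, then $\mathsf Q$ is not finitely based.*

*Proof.* Let $\boldsymbol B$ be an obstruction, let $k\geqslant 1$, and take $\boldsymbol E$ from Proposition 4.4. By part 2, the algebra $\boldsymbol D=\boldsymbol B\times_S\boldsymbol E^+$ is not in $\mathsf Q$.

A $k$-generated subalgebra $\boldsymbol D'$ of $\boldsymbol D$ maps over $\boldsymbol S$ to a $k$-generated subalgebra of $\boldsymbol E$, and hence to $\boldsymbol B^\circ$. By Lemma 2.4.1, $\boldsymbol B^\circ$ completes $\boldsymbol D'$, so $\boldsymbol D'\in\mathsf Q$ by Lemma 2.4.2. Thus $\mathsf Q_k\neq\mathsf Q$ for every $k$. ∎

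## 5 The decision procedure

We have shown that $\mathsf Q$ is finitely based exactly when there is no obstruction. It remains to limit the search.

**Proposition 5.1.** *There is a number $k_1$, computable from $\mathsf M$, such that if an obstruction exists, then one with at most $k_1$ elements exists.*

*Proof.* Let $\boldsymbol B$ be an obstruction, and take $(x_j)_{j\in J}$ and $\boldsymbol E$ from Proposition 4.4 with $k=k_0$. A subscript $J'$ will denote projection to a non-empty set $J'$ of coordinates.

Call a subalgebra $\boldsymbol F$ of some $\boldsymbol E_{J'}$ *good* if $\boldsymbol F^+$ completes $\boldsymbol B$. By Lemma 2.4.1, subalgebras of good algebras are good, and an algebra with a good projection is good. Hence no $\boldsymbol E_{J'}$ is good. On the other hand, every $k_0$-generated subalgebra $\boldsymbol F$ of $\boldsymbol E$ is good, because $\boldsymbol F^+$ maps over $\boldsymbol S$ to $\boldsymbol B^\circ$.

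Choose a minimal non-empty $J'$ such that all $k_0$-generated subalgebras of $\boldsymbol E_{J'}$ are good. Rename $J'$ and $\boldsymbol E_{J'}$ as $J$ and $\boldsymbol E$.

*Step 1. Some subalgebra $\boldsymbol F$ of $\boldsymbol E$ of bounded size maps onto $\boldsymbol S$ and is not good.*

Let $c$ be as in Lemma 2.4. If $|J|\leqslant c$, take $\boldsymbol F=\boldsymbol E$. Otherwise pick distinct $j_0,\dots,j_c\in J$, and put $J_r=J\smallsetminus\{j_r\}$. By minimality, for each $r$ there are $k_0$ elements of $E$ whose projections generate a subalgebra of $\boldsymbol E_{J_r}$ that is not good. Let $\boldsymbol F$ be generated by all these elements, together with at most $m$ others that make it map onto $\boldsymbol S$. It has boundedly many generators, so its size is bounded.

Suppose that $\boldsymbol F$ is good. By Lemma 2.4.4, a quotient of $\boldsymbol F^+$ with at most $c$ elements completes $\boldsymbol B$. By (J), the quotient map depends on at most $c$ coordinates, so it factors through the projection to some $J_r$. The image of this projection is $(\boldsymbol F_{J_r})^+$, because points are surjective. Thus $\boldsymbol F_{J_r}$ is good. This is impossible, since it has a subalgebra that is not good.

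*Step 2. Boundedly many points suffice.*

Put $\boldsymbol D=\boldsymbol B\times_S\boldsymbol F^+$. Then $\boldsymbol D\notin\mathsf Q$. Make $\boldsymbol D$ a rooted algebra, using any linear order and the kernel of $\boldsymbol D\to\boldsymbol S$. Let $\pi:\boldsymbol D\to\boldsymbol F$ be the natural surjection, and let $Y$ be the set of small points of $\boldsymbol D$ whose kernels contain $\ker\pi$. Since $|F|$ is bounded, so is $|Y|$.

By Lemma 3.2.3, the algebra $\boldsymbol F_0=\pi(\boldsymbol D[Y])$ has at most $k_0$ elements, so it is good. Now $\boldsymbol D[Y]$ maps over $\boldsymbol S$ to $\boldsymbol F_0^+$, and the coordinate projections $\boldsymbol D\to\boldsymbol B$ separate the elements of $D$. By Lemma 2.4.1, $\boldsymbol D[Y]$ completes $\boldsymbol D$. By Lemma 2.4.4, so does a quotient $\boldsymbol C=\boldsymbol D[Y]/\delta$ with at most $c$ elements.

*Step 3. A bounded quotient of $\boldsymbol D$ is an obstruction.*

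Let $\gamma_1$ be the intersection of $\ker\pi$ with the following congruences of $\boldsymbol D$:

- (a) one uncovered meet-irreducible congruence;
- (b) for each $x\in Y$ and each relation in the type of $x$, the kernels of $m$ homomorphisms that give this relation;
- (c) at most $c$ meet-irreducible congruences whose intersection, restricted to $D[Y]$, is contained in $\delta$.

The congruences in (c) exist by (J), applied in $\boldsymbol D[Y]$. The index of $\gamma_1$ is bounded. By Lemma 2.4.5 there is $\gamma\subseteq\gamma_1$ of bounded index such that $\boldsymbol C$ completes $\boldsymbol D'=\boldsymbol D/\gamma$.

Order the classes of $\gamma$ by their least elements, and root $\boldsymbol D'$ at the kernel of its map to $\boldsymbol S$. By (a) and Lemma 2.2, $\boldsymbol D'\notin\mathsf Q$. Each $x\in Y$ induces a point of $\boldsymbol D'$. Its type is that of $x$, since passing to a quotient adds no relations and by (b) none is lost.

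It follows that every element of $(\boldsymbol D')^\circ$ is the class of an element of $D[Y]$. By (c), this gives a homomorphism $(\boldsymbol D')^\circ\to\boldsymbol C$ over $\boldsymbol S$. Hence $(\boldsymbol D')^\circ$ completes $\boldsymbol D'$, and $\boldsymbol D'$ is an obstruction. The bound on its size was computed from $\mathsf M$ alone. ∎

**Theorem 5.2.** *Let $\mathsf M$ be a finite set of finite algebras of finite type generating a congruence distributive variety $\mathsf V$. With $k_0$ and $k_1$ computed from $\mathsf M$ as above, the following are equivalent:*

1. *$\mathsf Q$ has a finite basis of quasi-identities.*
2. *$\mathsf Q$ is defined within $\mathsf V$ by quasi-identities in $k_0$ variables.*
3. *There is no obstruction.*
4. *There is no obstruction with at most $k_1$ elements.*

*In particular, condition 1 is decidable from $\mathsf M$.*

*Proof.* (1⇒3) is Corollary 4.5, (3⇒2) is Proposition 3.4, and (2⇒1) is Lemma 2.1. (3⇔4) is Proposition 5.1.

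Membership of a finite algebra $\boldsymbol B$ in $\mathsf V$ is decided by testing whether it is an image of the finite free algebra on $|B|$ generators. The other requirements on an obstruction involve only homomorphisms between given finite algebras. So condition 4 is decidable. ∎

The Ramsey numbers of Section 4 do not enter $k_0$ or $k_1$. Both are bounded by towers of exponentials of fixed height in the size of the input. The procedure is therefore elementary, though far from practical.

## 6 Finite-valued logics and finite lattices

A logic is ***finitely axiomatizable*** if it has a Hilbert style calculus with finitely many axiom and rule schemata. For algebraizability see [5].

**Corollary 6.1.** *Let $L$ be a finitary, finitely algebraizable logic in a finite language, whose equivalent quasivariety lies in a congruence distributive variety. Given finitely many finite matrix models of $L$, it is decidable whether the logic they define is finitely axiomatizable.*

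*Proof.* Factor the matrices by their Leibniz congruences, and let $\mathsf M$ be the set of resulting algebras. The logic they define is finitary. It is algebraizable by the same finite translations as $L$, with equivalent quasivariety $\mathsf Q$. As the language is finite, these translations turn a finite calculus into a finite basis of $\mathsf Q$, and conversely [5]. Apply Theorem 5.2. ∎

This applies to the finite-valued extensions of the logic of the full Lambek calculus [11]. These include the finite-valued truth preserving logics of residuated lattices and the finite-valued extensions of intuitionistic logic. It also applies to the finite-valued extensions of global normal modal consequence.

A rule is ***admissible*** if the theorems of the logic are closed under its substitution instances. A ***basis*** of admissible rules is a set of them from which, together with the logic, all the others are derivable.

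**Corollary 6.2.** *Given a finite commutative integral residuated lattice $\boldsymbol A$ generating a variety $\mathsf K$, it is decidable whether $\vdash_{\mathsf K}$ has a finite basis of admissible rules. It has one if and only if $\models^{\leqslant}_{\mathsf K}$ has one.*

*Proof.* The two logics have the same theorems [7, Lemma 2.6], and hence the same admissible rules. These are the rules valid in the free algebra of $\mathsf K$ on $\omega$ generators, with $1$ designated. That algebra contains the finite free algebra $\boldsymbol F$ on $|A|$ generators, and embeds in a power of $\boldsymbol F$. So the admissible rules form the logic of $\langle\boldsymbol F,\{1\}\rangle$.

The logic $\vdash_{\mathsf K}$ is finitely axiomatizable by [1], and it is obtained from $\models^{\leqslant}_{\mathsf K}$ by adding Modus Ponens [7, Corollary 2.11]. Thus either logic has a finite basis of admissible rules exactly when the logic of $\langle\boldsymbol F,\{1\}\rangle$ is finitely axiomatizable. Apply Corollary 6.1. ∎

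The same argument decides whether a tabular intermediate, normal modal or substructural logic has a finite basis of admissible rules. Our results do not cover matrices whose designated set is an arbitrary lattice filter, since their logics need not be algebraizable.

Lattices are congruence distributive, so Theorem 5.2 answers the question of Gorbunov and Smirnov by an effective criterion. The simpler criterion proposed by Tumanov fails even for modular lattices.

**Theorem 6.3.** *There is a finite modular lattice that generates a finitely based quasivariety which is not a variety.*

The construction is given in Appendix B.

## A Proofs of the combinatorial lemmas

We keep the notation of Section 4. The Graham–Rothschild theorem [13] says the following. For all $p\leqslant l$ and $q$ there is $n$ such that every $q$-colouring of the rigid surjections $[n]\to[p]$ is constant on $\{uw: u:[l]\to[p]\text{ rigid}\}$ for some rigid $w:[n]\to[l]$. Applying it repeatedly, one obtains a single $w$ that works for given colourings for all $p\leqslant l$.

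**Lemma A.1.** *For every $q$, some $W_n$ is $q$-Ramsey.*

*Proof.* A vertex $w\cdot x$ is determined by the type of $x$ and the map $xw$. Given a colouring of the vertices, colour each rigid $v:[n]\to[p]$ with a list indexed by the types of points of $\boldsymbol B$. The entry for a type is the colour of the vertex with that type and map $v$, or a default value if there is none. The number of lists does not depend on $n$.

For large $n$ there is therefore $w\in W_n$ such that $xw$ and $yw$ have the same list whenever $|B_x|=|B_y|$. If $x\sim y$, then $w\cdot x$ and $w\cdot y$ have the same colour. ∎

A ***line*** over a finite alphabet $\Sigma$ is a word in $(\Sigma\cup\{*\})^d$ that contains $*$. The Hales–Jewett theorem [14] says that, for $d$ large in terms of $|\Sigma|$ and $q$, every $q$-colouring of $\Sigma^d$ is constant on the words obtained from some line by substituting one letter for all its stars.

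**Lemma A.2.** *If $W_n$ is $q$-Ramsey, then for every $N\geqslant 1$ some $N$-sparse $q$-Ramsey complex has a morphism to $W_n$.*

*Proof.* In any complex with a morphism to $W_n$, the equality $i\cdot x=i\cdot y$ implies $x=y$, by (2). In particular $W_n$ is $1$-sparse. Suppose that $C$ satisfies the statement for $N$. We construct an $(N+1)$-sparse $q$-Ramsey complex with a morphism to $C$.

*One step.* Let $\pi:P\to C$ be a surjective morphism, and let $e$ be a vertex of $C$. Let $\Sigma$ be the set of vertices of $P$ over $e$. Choose $d$ by the Hales–Jewett theorem for $\Sigma$ and $q$.

Let $P'$ consist of the pairs $(\ell,i)$, where $\ell$ is a line and $i\in P$. Given such a pair and $x\in X$, put $v=i\cdot x$, and define the *name* of $((\ell,i),x)$ as follows.

- If $\pi(v)=ue$ for a reduction $u$, then $u$ is unique. The name is $(v_1,\dots,v_d)$, where $v_t=v$ if $\ell_t=*$, and $v_t=u\ell_t$ otherwise.
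- If there is no such $u$, the name is $(\ell,v)$.

Let $\approx$ be equality of names. All entries of a name of the first kind lie over $\pi(v)$, and a further reduction acts on it entry by entry. A name of the second kind determines the names of all its reductions. So $P'$ is a complex, and $(\ell,i)\mapsto\pi(i)$ is a surjective morphism to $C$.

For each $\ell$, the map $i\mapsto(\ell,i)$ is a morphism $P\to P'$ over $C$. The names of the vertices of $P'$ over $e$ are words in $\Sigma^d$. Hence, for every $q$-colouring of $P'$, one of these morphisms sends all vertices over $e$ to vertices of one colour.

*If $P$ is $(N+1)$-sparse, so is $P'$.* Let $H\subseteq P'$ have at most $N+1$ elements, and put $H_\ell=\{i:(\ell,i)\in H\}$. There are three cases.

(i) The lines occurring in $H$ have a star in a common position. Inspecting that position shows that $(\ell,i)\mapsto i$ is a morphism $H\to P$. Now use the sparseness of $P$.

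(ii) Exactly two lines $\ell,\ell'$ occur, and they have no star in a common position. Choose $t,t'$ with $\ell_t=*=\ell'_{t'}$. Write $\ell'_t=a\cdot z$ and $\ell_{t'}=a'\cdot z'$ with $a,a'\in P$. Both vertices lie over $e$, so $z\sim z'$.

The sets $H_\ell\cup\{a\}$ and $H_{\ell'}\cup\{a'\}$ have at most $N+1$ elements each, so they map to tree complexes. Take these disjoint, and join the images of $a$ and $a'$ by an edge carrying $z$ and $z'$. If $((\ell,i),x)\approx((\ell',j),y)$, then positions $t$ and $t'$ of the common name give $i\cdot x=a\cdot uz$ and $a'\cdot uz'=j\cdot y$ for the same $u$. So the induced map from $H$ to the joined tree is a morphism.

(iii) At least three lines occur. Then $|H_\ell|\leqslant N-1$ for each $\ell$. Write $e=a\cdot z$ with $a\in C$. Since $C$ is $N$-sparse, each set $\pi(H_\ell)\cup\{a\}$ maps to a tree complex. Take these disjoint, and join the images of $a$ in a path whose edges carry $z$ at both ends. Any identification between different lines lies over a vertex $ue=a\cdot uz$, so it is respected.

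*Iteration.* Let $P_0$ have the same elements as $C$, with equality as $\approx$. It maps to the one-node tree, so it is $(N+1)$-sparse. Starting from the identity map $P_0\to C$, perform the step once for each vertex of $C$. The final complex is $(N+1)$-sparse.

Given a $q$-colouring of it, go back through the steps, pulling the colouring back each time. This yields a morphism $f$ from $P_0$ into the final complex such that the colour of $f(i)\cdot x$ depends only on the vertex $i\cdot x$ of $C$. Since $C$ is $q$-Ramsey, so is the final complex. ∎

*Proof of Lemma 4.1.* Apply Lemmas A.1 and A.2, and partition the resulting complex according to the vertex $i\cdot x_0$. Different blocks share no vertex, because $i\cdot x=j\cdot y$ implies $i\cdot x_0=j\cdot x_0$. So some block is $q$-Ramsey, and this block is the required complex. ∎

For Lemma 4.2 we use the theorem of Barto and Bulín [2, Theorem 1.1], with Jónsson absorption formulated as in [3].

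**(BB)** *Let $R$ be a non-empty unary relation of a finite relational structure with finitely many relations and universe $\hat R$. Suppose that there are idempotent ternary polymorphisms $d_0,\dots,d_{l+1}$ such that $d_0$ and $d_{l+1}$ are the first and third projections, $d_r(R,\hat R,R)\subseteq R$, and $d_r(x,y,y)=d_{r+1}(x,x,y)$. Then some idempotent polymorphism takes its value in $R$ whenever at most one of its arguments is outside $R$.*

Let $\boldsymbol R\in\mathsf V$ be finite. An ***$\boldsymbol R$-space*** is a finite set with equivalence relations $\equiv_\theta$, one for each congruence $\theta$ of $\boldsymbol R$, that increase with $\theta$. A map between $\boldsymbol R$-spaces is ***compatible*** if it preserves each $\equiv_\theta$. The set $R$ is an $\boldsymbol R$-space with $\equiv_\theta$ equal to $\theta$. Products carry the coordinatewise relations.

**Lemma A.3.** *There is $\nu$, depending only on $\boldsymbol R$, with the following property. If $I_0$ is a subset of an $\boldsymbol R$-space $I$, and $z:I_0\to R$ has no compatible extension $I\to R$, then it has none to some $I_0\cup H$ with $H\subseteq I$ and $|H|<\nu$.*

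*Proof.* We may assume that $\boldsymbol R$ is non-trivial. Let $\hat R=\prod_\theta R/\theta$, where $\equiv_\theta$ means agreement in all coordinates $\theta'\supseteq\theta$. The natural map identifies $R$ with a subspace of $\hat R$. Every compatible partial map from an $\boldsymbol R$-space to $\hat R$ has a compatible total extension: extend each coordinate $\theta$ so that it is constant on the classes of $\equiv_\theta$.

We verify the hypothesis of (BB) for $\hat R$ with the relations $\equiv_\theta$, the subset $R$ and all singletons.

*Binary operations.* The compatible maps $R^2\to R$ form a subalgebra $\boldsymbol Z$ of $\boldsymbol R^{R^2}$. It contains the constant maps, which we identify with $R$, and the projections $p_1,p_2$. There is a sequence $p_1=t_0,t_1,\dots,t_l=p_2$ in $Z$ such that each pair $(t_{r-1},t_r)$ generates a join-irreducible congruence contained in $\mathrm{Cg}(p_1,p_2)$. Indeed, a pair generating a join-reducible congruence is linked by a chain of pairs generating smaller congruences, so induction applies. Each $t_r$ is idempotent, since evaluation at $(b,b)$ identifies $p_1$ and $p_2$.

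By distributivity, $\boldsymbol Z$ has a largest congruence $\mu_r$ that does not contain $(t_{r-1},t_r)$. Let $\theta_r$ be its restriction to $R$. For all $b,b'\in R$ and all congruences $\theta$ of $\boldsymbol R$ we claim that
$$t_{r-1}(b,b')\not\equiv_\theta t_r(b,b')\implies\theta\subseteq\theta_r\ \text{ and }\ b\not\equiv_{\theta_r}b'.\tag{3}$$
Under the hypothesis, the kernel of $t\mapsto t(b,b')/\theta$ is contained in $\mu_r$. So $\theta\subseteq\theta_r$, and each $t$ is $\mu_r$-related to the constant $t(b,b')$. Therefore $t_{r-1}(b,b')\not\equiv_{\theta_r}t_r(b,b')$. By compatibility and idempotence, this excludes $b\equiv_{\theta_r}b'$.

Extend each $t_r$ to a compatible idempotent operation on $\hat R$, keeping $t_0$ and $t_l$ projections. This is possible because prescribing $t_r(b,b)=b$ on $\hat R$ leaves the partial map compatible.

*Ternary operations.* For $1\leqslant r\leqslant l$ prescribe
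$$d_r(b,b,b')=t_{r-1}(b,b'),\qquad d_r(b,b',b')=t_r(b,b')\qquad(b,b'\in\hat R).$$
As a third clause, for $b,b'\in R$ and $g\in\hat R$, let $d_r(b,g,b')$ be $t_r(b,b')$ if $g\equiv_{\theta_r}b'$, and $t_{r-1}(b,b')$ otherwise.

We check that $\equiv_\theta$-related triples receive $\equiv_\theta$-related values. For the identity congruence this also shows that the clauses are consistent. The only case to consider is that one triple uses $t_r$ and the other uses $t_{r-1}$.

If neither uses the third clause, then all six entries are $\equiv_\theta$-related, and idempotence applies. Otherwise one triple has its outer entries in $R$. Suppose that the values are not related. By (3), $\theta\subseteq\theta_r$, and in neither triple are the outer entries $\equiv_{\theta_r}$-related. In the triple using $t_r$, the last two entries are $\equiv_{\theta_r}$-related, so the same holds in the other triple. But then neither the first nor the third clause assigns $t_{r-1}$ to that triple, a contradiction.

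Extend each $d_r$ to a compatible operation on $\hat R$, and add the projections $d_0$ and $d_{l+1}$. Now (BB) gives an idempotent compatible operation $f$, of some arity $\nu$, whose value is in $R$ whenever at most one argument is outside $R$.

*Conclusion.* Let $H\subseteq I\smallsetminus I_0$ be minimal such that $z$ has no compatible extension $I_0\cup H\to R$. Suppose that $H$ contains distinct $j_1,\dots,j_\nu$. For each $r$, extend $z$ compatibly to $I_0\cup(H\smallsetminus\{j_r\})$ with values in $R$, and then to $j_r$ with a value in $\hat R$. Call the result $z_r$. Then $f(z_1,\dots,z_\nu)$ is compatible, extends $z$, and has all its values in $R$. This contradicts the choice of $H$. ∎

*Proof of Lemma 4.2.* Let $\boldsymbol R$ be free on $[n]$, and let $w_i:\boldsymbol R\to\boldsymbol B$ be as in (2). For $i,j\in I$, put $i\equiv_\theta j$ if $i=j$, or if $i\cdot x=j\cdot y$ for some points $x,y$ with $\ker(xw_i)\subseteq\theta$. These relations increase with $\theta$, and they are symmetric by (2).

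For transitivity, suppose that $i\equiv_\theta j$ and $j\equiv_\theta j'$ are witnessed by vertices $j\cdot y$ and $j\cdot y'$. Let $y''$ be the point with kernel $\ker y\vee\ker y'$. It arises from both $y$ and $y'$ by reductions, so $j\cdot y''$ is a vertex of both $i$ and $j'$. As $w_j$ is surjective, $\ker(y''w_j)=\ker(yw_j)\vee\ker(y'w_j)\subseteq\theta$. Thus $I$ is an $\boldsymbol R$-space.

By (2), a map $z$ from a subset $I'\subseteq I$ to $R$ is compatible exactly when $(w_i(z_i))_{i\in I'}$ is a solution of $I'$. Since the $w_i$ are surjective, Lemma A.3 has the following consequence. Each tuple in $B^{I_0}$ that does not extend to a solution of $I$ already fails to extend to a solution of some $I_0\cup H$ with $|H|<\nu$.

Choose one such $H$ for each such tuple, and let $I_1$ be the union of these sets with $I_0$. Then $I_1$ is as required, with $N=m+1+\nu|B|^{m+1}$. ∎

## B A modular example

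This appendix proves Theorem 6.3. We describe a subdirect product of two lattices by a join-preserving and a meet-preserving map, a device familiar from [26].

**The lattices.** Let $\boldsymbol T$ be the subspace lattice of a finite non-Desarguesian projective plane. It is simple and modular. It fails the Arguesian identity, which holds in all subspace lattices of vector spaces [18].

Consider the vector space over the two-element field with basis $\{e_t,f_t:t\in T\}$. For a subspace $U$ put
$$\alpha(U)=\bigvee\{t:\text{some vector of }U\text{ has non-zero }f_t\text{-coordinate}\},\qquad\beta(U)=\bigwedge\{t:e_t\notin U\}.$$
Then $\alpha$ preserves joins and $\beta$ preserves meets.

The inequality $\alpha(U)\leqslant\beta(U)$ says that $e_t\in U$ whenever some vector of $U$ has a non-zero $f_s$-coordinate with $s\not\leqslant t$. This property is preserved by sums and intersections. So the subspaces that have it form a modular, Arguesian lattice $\boldsymbol L$.

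Let $U_0$ be spanned by all the $e_t$, and let $U_1=U_0+\langle f_0\rangle$, where $0$ is the least element of $T$. All subspaces of $U_1$, and all subspaces containing $U_0$, belong to $L$. In particular $|L|>|T|$. These two intervals are simple lattices, and they share the covering pair $U_0\prec U_1$. In a finite modular lattice, a non-trivial congruence collapses a covering pair in every maximal chain. Applying this to a chain through $U_0$ and $U_1$ shows that $\boldsymbol L$ is simple.

Define a sublattice of $\boldsymbol L\times\boldsymbol T$ by
$$G=\{(U,t):\alpha(U)\leqslant t\leqslant\beta(U)\}.$$
It projects onto $\boldsymbol L$. For $t\in T$, both $\alpha$ and $\beta$ take the value $t$ at the span of $\{f_s:s\leqslant t\}\cup\{e_s:t\not\leqslant s\}$. Consequently,
$$\text{every subset of }G\text{ that projects onto }L\text{ also projects onto }T.\tag{4}$$

Let $\mathsf V$ be generated by $\boldsymbol L$ and $\boldsymbol T$. Its subdirectly irreducible members lie in $HS(\boldsymbol L)\cup HS(\boldsymbol T)$, so all of them except $\boldsymbol L$ have fewer than $|L|$ elements. Let $\mathsf M$ consist of $\boldsymbol G$ and these smaller lattices. Each member of $\mathsf M$ embeds in the product of $\mathsf M$, so $\mathsf Q$ is generated by a single finite modular lattice.

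**$\mathsf Q$ is not a variety.** Otherwise the simple lattice $\boldsymbol L$ would embed in a member of $\mathsf M$, necessarily $\boldsymbol G$. The second component of the embedding would be constant, because $|L|>|T|$. The first would then be bijective, contradicting (4).

**$\mathsf Q$ is finitely based.** By Lemma 2.1 it suffices to show that every finite $\boldsymbol B\in\mathsf Q_{2|L|}$ lies in $\mathsf Q$. By Lemma 2.2 and the choice of $\mathsf M$, we need only show that the kernel of each surjection $\varphi:\boldsymbol B\to\boldsymbol L$ is covered.

Let $\boldsymbol B'$ be generated by the least and greatest elements of the classes of $\ker\varphi$. Then $\boldsymbol B'\in\mathsf Q$. So some homomorphism $h$ from $\boldsymbol B'$ into a member of $\mathsf M$ has its kernel contained in that of $\varphi|_{B'}$. By cardinality this member is $\boldsymbol G$, and we write $h=(h_1,h_2)$.

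By (J) and $|T|<|L|$, the maps $h_1$ and $\varphi|_{B'}$ have the same kernel. After composing $\varphi$ with an automorphism of $\boldsymbol L$, we may assume that they are equal. By (4), $h_2$ is onto $\boldsymbol T$.

By (J) again, $h_2$ factors through the restriction of a surjection $\psi$ from $\boldsymbol B$ to a subdirectly irreducible lattice. That lattice is not Arguesian, so it lies in $HS(\boldsymbol T)$. It has a sublattice mapping onto $\boldsymbol T$, so by cardinality we may identify it with $\boldsymbol T$ in such a way that $\psi$ extends $h_2$.

For $b\in B$, let $b^-$ and $b^+$ be the least and greatest elements of its $\ker\varphi$-class. Then
$$\alpha(\varphi(b))\leqslant\psi(b^-)\leqslant\psi(b)\leqslant\psi(b^+)\leqslant\beta(\varphi(b)).$$
So $(\varphi,\psi)$ maps $\boldsymbol B$ into $\boldsymbol G$, and $\ker\varphi$ is covered. ∎
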